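\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\newcommand{\M}{\overline M}
\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\m}{\mathbf m}
\newcommand{\ctop}{c_{\mathrm{top}}}

\begin{document}

\title[Uniqueness of Gromov--Witten Classes]{Uniqueness of the Gromov--Witten Classes of GKM Varieties and Reconstruction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the torus equivariant Kontsevich--Manin axioms, in all genera, on smooth projective varieties with finitely many torus orbits of dimension at most one. We prove that every solution is the virtual localization sum with one constant weight for each invariant curve. If no weight vanishes, the solution is Gromov--Witten theory, up to rescaling the Novikov variables. For flag varieties $G/P$ this holds for every solution, so the axioms reconstruct all invariants from one number for each class of lines.
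\end{abstract}

\maketitle

In \cite{KM}, Kontsevich and Manin listed the formal properties of Gromov--Witten classes and showed that these properties recover the genus $0$ invariants of projective space from the count of lines. Oprea \cite{O} examined what survives of this method when the cohomology is not generated by divisors. He reduced the invariants of the Grassmannian of $2$ planes to an infinite list of special ones, and asked for a reconstruction theorem giving all invariants of flag varieties. In this note we show that, once the torus action and the higher genera are taken into account, the axioms characterize Gromov--Witten theory. This is true for flag varieties and for a much larger class of targets, which need not be Fano.

More precisely, let $X$ be a smooth connected complex projective variety of dimension $N\geq1$, on which a torus $T$ acts with finitely many orbits of dimension at most $1$. These are the {\it GKM varieties} (\cite{GKM}). They include all flag varieties and all smooth projective toric varieties. The closures of the one dimensional orbits are called {\it edges}. We use complex coefficients and complex degrees, and we write
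$$R=H_T^\star(\mathrm{pt}),\qquad K=\text{the fraction field of }R,\qquad H=H_T^\star(X).$$
A {\it system} on $X$ is a collection of $R$-linear, $S_n$-equivariant maps
$$\Omega_{g,n,\beta}:H^{\otimes n}\to H^\star(\M_{g,n})\otimes R,$$
defined for $2g-2+n>0$ and for $\beta\in H_2(X,\ZZ)$ effective or zero, which satisfies the equivariant form of the axioms of \cite{KM} and \cite{BM}. Writing $\pi$ for the morphism forgetting the last marking, these axioms are:
\begin{itemize}
\item {\it grading}: $\Omega_{g,n,\beta}$ raises degrees by $(g-1)N-c_1(X)\cdot\beta$.
\item {\it splitting}: the pullbacks of $\Omega_{g,n,\beta}$ under the two kinds of gluing morphisms are $\Omega_{g-1,n+2,\beta}$ and $\sum_{\beta_1+\beta_2=\beta}\Omega_{g_1,n_1+1,\beta_1}\otimes\Omega_{g_2,n_2+1,\beta_2}$, with the class of the diagonal inserted at the node.
\item {\it unit}: $\Omega_{g,n+1,\beta}(\ldots,1)=\pi^\star\Omega_{g,n,\beta}(\ldots)$, and $\Omega_{0,3,\beta}(a,b,1)=0$ for $\beta\neq0$.
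\item {\it divisor}: $\pi_\star\Omega_{g,n+1,\beta}(\ldots,D)=(D\cdot\beta)\,\Omega_{g,n,\beta}(\ldots)$ for $D\in H^2_T(X)$.
\item {\it mapping to a point}: if $\mathbb E$ is the Hodge bundle, then
$$\Omega_{g,n,0}(\gamma_1,\ldots,\gamma_n)=\int_X\gamma_1\cdots\gamma_n\cdot\ctop(\mathbb E^\vee\boxtimes TX).$$
\end{itemize}
We often omit $g$ and $n$. The divisor axiom is used to define genus $0$ two point numbers $\langle a,b\rangle_\beta$ for $\beta\ne0$.

The equivariant Gromov--Witten classes $\GW_\beta$ form a system (\cite{B}, \cite{GP}). Let $\m=\sum m_e\,e$ be an effective cycle made of edges. We denote by $\GW_\m$ the part of the virtual localization formula which comes from the fixed stable maps with image cycle $\m$. It has coefficients in $K$. Given a {\it weight} $\xi_e$ for each edge, we set $\xi^\m=\prod\xi_e^{m_e}$ and
$$\GW^\xi_\beta=\sum_{[\m]=\beta}\xi^\m\,\GW_\m.$$
Our main result is the following.

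\begin{theorem}\label{main}
Let $\Omega$ be a system on a GKM variety $X$.

(i) There are unique complex numbers $\xi_e$ such that $\Omega=\GW^\xi$.

(ii) If no $\xi_e$ is zero, there is a homomorphism $x:H_2(X,\ZZ)\to\CC^\star$ such that
$$\Omega_{g,n,\beta}=x(\beta)\,\GW_{g,n,\beta}\quad\text{for all }g,n,\beta.$$
\end{theorem}

The definition of a system does not mention nonconstant stable maps. Nevertheless, by (i), it forces the whole localization formula, including the contributions of all multiple covers. The ambiguity in (ii) cannot be removed, since rescaling by $x$ preserves the axioms. The proof also gives a finite set of initial conditions.

\begin{corollary}\label{finite}
A system on a GKM variety is determined, in all genera and degrees, by the genus $0$ numbers $\langle[p],[p']\rangle_{[e]}$, one for each edge $e$ with endpoints $p,p'$.
\end{corollary}

For flag varieties no nonvanishing hypothesis is needed.

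\begin{theorem}\label{flags}
Let $X=G/P$ with $G$ semisimple, and let $T$ be a maximal torus. Write $\beta=(d_1,\ldots,d_l)$ in the basis of Schubert lines. The systems on $X$ are exactly the collections
$$\Omega_{g,n,\beta}=x_1^{d_1}\cdots x_l^{d_l}\,\GW_{g,n,\beta},\qquad (x_1,\ldots,x_l)\in\CC^l.$$
\end{theorem}

Thus one nonzero invariant in each class of lines determines all equivariant invariants of $G/P$, and hence all ordinary ones. This answers Oprea's question in the equivariant setting. Both the torus and the higher genera are needed in theorem \ref{flags}.

\begin{proposition}\label{example}
On the adjoint variety of $G_2$, the equivariant genus $0$ axioms have a solution which is not a rescaling of Gromov--Witten theory. So do the nonequivariant axioms in all genera.
\end{proposition}

Let us compare these statements with earlier work. The localized equivariant cohomology of $G/P$ is generated by a divisor. The theorem of Kontsevich and Manin therefore recovers the genus $0$ theory from the two point invariants of all degrees, which are given by the quantum Chevalley formula (\cite{CKS}, \cite{Mih}; see \cite{LLYZ} for a recent application). Higher genus is recovered from genus $0$ by the formula of Givental and Teleman (\cite{G2}, \cite{T}, \cite{Z}). For general GKM varieties, the invariants are computed from the geometry of stable maps in \cite{GP} and \cite{LS}. Our point is that this enumerative input is itself a consequence of the axioms. Axiomatic characterizations of the {\it small} quantum ring were found by Mare for $G/B$ (\cite{Ma}) and by Buch and Wang for Grassmannians (\cite{BW}). The closest analogue in all genera that we know is the characterization of Witten's $r$-spin class in \cite{PPZ}.

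The argument exploits the absence of poles in the equivariant parameters. In \cite{FP} and \cite{J}, this property of Gromov--Witten theory is used to obtain relations on $\M_{g,n}$. We go in the opposite direction. We compute the first nonzero difference of two solutions and find that, unless it comes from an edge covered once, its poles have unbounded order as $n$ or $g$ grows. The growth in $g$ is read from the sine formula of Faber and Pandharipande.

There are four sections. The first separates the classes $\GW_\m$ by means of $\kappa$ classes. The second carries out the pole computation and expresses any system as $\GW^\xi$ with weights in $K$. In the third, we show that the weights are constants and find relations between them. The results stated above are proved in the fourth.

\section{The refined Gromov--Witten classes.}

\subsection{Preliminaries.} We first collect some standard facts (\cite{GKM}, \cite{LS}). The variety $X$ has a Bialynicki-Birula cell decomposition. Hence $H$ is a free $R$-module with a perfect Poincar\'e pairing $\eta$, and $A_1(X)=H_2(X,\ZZ)$ is torsion free.

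Each edge $e$ is a smooth rational curve containing two fixed points. We write $\alpha_{p,e}$ for its tangent weight at the endpoint $p$. There are $N$ edges through $p$, and their weights are pairwise linearly independent. Let $\epsilon_p$ be the product of these weights. The classes $\phi_p=[p]/\epsilon_p$ are a basis of $H\otimes K$ consisting of orthogonal idempotents, and the class of the diagonal is
$$\eta^{-1}=\sum_p\epsilon_p\,\phi_p\otimes\phi_p.$$
The restriction of $\gamma\in H$ to $p$ is denoted by $\gamma(p)$.

The following {\bf notation} is in force whenever we discuss a single edge $e$ with endpoints $p,p'$. We put $\alpha=\alpha_{p,e}=-\alpha_{p',e}$. Then
\begin{equation}\label{edge}
[p]-[p']=\alpha\,[e]\ \text{ in }H,\qquad \gamma(p)-\gamma(p')=\alpha\int_e\gamma.
\end{equation}
The normal bundle $N_e$ is a sum of equivariant line bundles of degrees $n_1,\ldots,n_{N-1}$. Their weights at $p$ and $p'$ are $\nu_j$ and $\nu_j'=\nu_j-n_j\alpha$. The products $\nu=\prod\nu_j$ and $\nu'=\prod\nu'_j$ are congruent modulo $\alpha$ and prime to $\alpha$.

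We fix the equivariant first Chern class $h$ of a linearized ample line bundle, and measure degrees of curves with $h$. Applying \eqref{edge} to $h$, we see that two fixed points are joined by at most one edge. We set $\Omega_d=\sum_{h\cdot\beta=d}\Omega_\beta$. This is a finite sum, and its summands are recovered from it by the divisor axiom.

\subsection{The $\kappa$ classes and the image cycle.} By a {\it rational system} we mean a collection of maps to $H^{\mathrm{even}}(\M_{g,n})\otimes K$ which satisfies all axioms except possibly the grading. A collection $\Theta=(\Theta_{g,n})$ of such maps is {\it integral} if it sends $H^{\otimes n}$ to $H^\star(\M_{g,n})\otimes R$ for all $g,n$. It has a {\it common denominator} if $f\Theta$ is integral for some nonzero $f\in R$, independent of $g$ and $n$.

For $\gamma\in H$, we define a new collection by
$$(\kappa(\gamma)\Theta)_{g,n}(\ldots)=\pi_\star\Theta_{g,n+1}(\ldots,\gamma).$$
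This operator preserves integrality. On Gromov--Witten classes, it inserts the class $\kappa(\gamma)$ studied in \cite{O}.

\begin{lemma}\label{refined}
(i) For any weights $\xi_e\in K$, the collection $\GW^\xi$ is a rational system.

(ii) For every cycle $\m$, there are a nonzero $f\in R$ and a polynomial $\theta$ in the operators $\kappa(\gamma)$, with coefficients in $R$, such that for all $\xi$
$$\theta\,\GW^\xi_{[\m]}=f\,\xi^\m\,\GW_\m.$$
In particular, $\GW_\m$ has a common denominator. If $\m$ is a single edge, we can take $f$ prime to its weight $\alpha$.
\end{lemma}

{\bf Proof.} By the localization theorem, $A^T_\star(\M_{g,n}(X,\beta))\otimes K$ is a direct sum indexed by the cycles $\m$ of class $\beta$. The summand indexed by $\m$ consists of the classes supported on the closed substack of maps with image cycle $\m$. The corresponding component of the virtual class defines $\GW_\m$.

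Flat pullback, Gysin pullback and pushforward respect supports. The image cycle is unchanged when we forget a marking or glue two markings of the same curve, and it is additive when we glue two curves. Therefore the identities between virtual classes which prove the axioms hold for each $\m$ separately, with sums over $\m_1+\m_2=\m$ in the splitting axiom. This proves (i).

Over a fixed locus with image cycle $\m$, the universal curve consists of contracted components and of covers of edges. Integrating $ev^\star\gamma$ along its fibers, we obtain
$$\kappa(\gamma)\,\GW_\m=\Big(\int_\m\gamma\Big)\GW_\m.$$
For the class of a fixed point, the eigenvalue is
\begin{equation}\label{eigen}
\int_\m[p]=\sum_{e\ni p}m_e\,\frac{\epsilon_p}{\alpha_{p,e}}.
\end{equation}
The functions $1/\alpha_{p,e}$ are linearly independent over $\CC$, so these eigenvalues determine $\m$. For each of the finitely many cycles $\m'\neq\m$ of class $[\m]$, choose $\gamma_{\m'}$ with different integrals over $\m$ and $\m'$. We can then take
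$$\theta=\prod_{\m'}\Big(\kappa(\gamma_{\m'})-\int_{\m'}\gamma_{\m'}\Big),\qquad f=\prod_{\m'}\Big(\int_{\m}\gamma_{\m'}-\int_{\m'}\gamma_{\m'}\Big).$$
Setting all $\xi_e=1$ shows that $f\,\GW_\m$ is integral.

If $\m=e$, no $\m'$ contains $e$, for degree reasons. Take all $\gamma_{\m'}$ equal to $[p]$, where $p$ is an endpoint of $e$. By \eqref{eigen}, each factor of $f$ is congruent to $\nu$ modulo $\alpha$. \qed

\smallskip
We record the simplest refined invariant. For an edge $e$ with endpoints $p,p'$, only one fixed map contributes to
\begin{equation}\label{line}
\langle[p],[p']\rangle_e=\nu\nu'\,\frac{\ctop(H^1(e,N_e))}{\ctop(H^0(e,N_e))}.
\end{equation}
Each weight which occurs here is congruent to some $\nu_j$ modulo $\alpha$. So \eqref{line} is nonzero, and has neither a zero nor a pole along $\alpha=0$. For any other pair of distinct fixed points, the two point number of $\GW_e$ vanishes.

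\section{The difference of two systems.}

In the first three subsections, $d\geq1$ is fixed, and $\Omega,\Omega'$ are rational systems which agree in degrees less than $d$. We study
$$\Delta=\Omega_d-\Omega'_d.$$
We write $\langle\ldots\rangle^\Delta_g$ for the integral of $\Delta_{g,n}(\ldots)$ over $\M_{g,n}$, and we put $\langle a,b\rangle^\Delta_0=\frac1d\langle a,b,h\rangle_0^\Delta$. For distinct fixed points $p,p'$, let
$$c_{pp'}=\langle\phi_p,\phi_{p'}\rangle_0^\Delta,\qquad \omega_{pp'}=\frac{h(p)-h(p')}{d}.$$
The common degree zero part of $\Omega$ and $\Omega'$ is denoted by $\Omega_0$. It vanishes when two different $\phi_p$ are inserted, and
$$\Omega_0(\phi_p,\ldots,\phi_p)=\frac{\ctop(\mathbb E^\vee\otimes T_pX)}{\epsilon_p}.$$

\subsection{A relation in genus $0$.} The next lemma is a numerical form, modulo boundary terms, of the relation between evaluation, $\psi$ and $\kappa$ classes which is proved for divisors in \cite{LP} and for codimension $2$ classes on Grassmannians in \cite{O}.

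\begin{lemma}\label{wdvv}
If $c_{pp'}=0$, all numbers $\langle\phi_p,\phi_{p'},\ldots\rangle_0^\Delta$ vanish. Otherwise $\omega_{pp'}\neq0$ and
\begin{equation}\label{insert}
\langle\phi_p,\phi_{p'},\gamma_1,\ldots,\gamma_n\rangle^\Delta_0=c_{pp'}\prod_{i=1}^n\frac{\gamma_i(p)-\gamma_i(p')}{\omega_{pp'}}.
\end{equation}
\end{lemma}

{\bf Proof.} Subtract the degree $d$ WDVV equations of the two systems. The products of two factors of positive degree cancel, and we are left with
$$\langle a\gamma,h,b,\ldots\rangle^\Delta_0+\langle a,\gamma,hb,\ldots\rangle^\Delta_0=\langle ah,\gamma,b,\ldots\rangle^\Delta_0+\langle a,h,\gamma b,\ldots\rangle^\Delta_0.$$
For $a=\phi_p$ and $b=\phi_{p'}$, the divisor axiom turns this into
$$\omega_{pp'}\,\langle\phi_p,\phi_{p'},\gamma,\ldots\rangle^\Delta_0=(\gamma(p)-\gamma(p'))\,\langle\phi_p,\phi_{p'},\ldots\rangle^\Delta_0.$$
If $\omega_{pp'}\neq0$, we obtain \eqref{insert} by induction. If $\omega_{pp'}=0$, the choice $\gamma=\phi_p$ shows that all these numbers vanish, including $c_{pp'}$. \qed

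\subsection{The Givental--Teleman formula.} Let $\overline K$ be an algebraic closure of $K$ and let $V=H\otimes\overline K$. The series $\Omega(q)=\sum_iq^i\Omega_i$ is a cohomological field theory with unit on $V[[q]]$. Its quantum product reduces to the cup product modulo $q$. Hence the $\phi_p$ lift to idempotents over $\overline K[[q]]$. We rescale these to an orthonormal basis $\mathsf u_p$. Then $1=\sum b_p\mathsf u_p$, where the $b_p$ are invertible in $\overline K[[q]]$.

Teleman's theorem (\cite{T}; we use the formulation in \cite{P}, section 1) says that a semisimple cohomological field theory with unit is obtained from its topological part by the action of a matrix $\mathsf R(z)=1+O(z)$ satisfying $\mathsf R(z)\mathsf R^\star(-z)=1$. We apply it over the algebraic closure of $\overline K((q))$, a field abstractly isomorphic to $\CC$. Let $A_p(z)v$ be the $\mathsf u_p$-coordinate of $\mathsf R(z)v$, so that $b_p=A_p(0)1$. Explicitly, $\Omega(q)$ is a sum over stable graphs whose vertices are labeled by fixed points. Each graph is counted with the inverse of its number of automorphisms, and contributes the pushforward of the product of the following factors:
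\begin{itemize}
\item a leg with insertion $v$, at a vertex labeled $p$, gives $A_p(\psi)v$.
\item a node joining vertices labeled $p$ and $p'$ gives
$$\frac{\delta_{pp'}-(A_p(\psi')\otimes A_{p'}(\psi''))\,\eta^{-1}}{\psi'+\psi''}.$$
\item a vertex labeled $p$, of genus $g$ and valence $n$, gives $b_p^{2-2g-n}$ times a series in the Mumford classes $\kappa_1,\kappa_2,\ldots$ with constant term $1$. The coefficients of this series are universal polynomials in $b_p^{-1}$ and the coefficients of $A_p(z)1$.
\end{itemize}

\begin{lemma}\label{variation}
There is a series $r(z)\in\mathrm{End}(V)[[z]]$, with $r(z)+r^\star(-z)=0$, which has the following property. If $v_i=\phi_{p_i}$ and the $p_i$ are not all equal, then
\begin{align}\label{var}
\Delta(v_1,\ldots,v_n)=&-\sum_i\Omega_0(v_1,\ldots,r(\psi_i)v_i,\ldots,v_n)\\
&+\frac12\sum gl_\star(\Omega_0\otimes\Omega_0)\Big(v_1,\ldots,v_n,\frac{r(\psi')\otimes1+1\otimes r(\psi'')}{\psi'+\psi''}\,\eta^{-1}\Big).\nonumber
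\end{align}
The second sum runs over the gluing morphisms $gl:\M_{g_1,n_1+1}\times\M_{g_2,n_2+1}\to\M_{g,n}$ for all ordered stable splittings of the genus and of the markings.
\end{lemma}

{\bf Proof.} Fix $k$ and let $g$ be large. The monomials of degree $k$ in $\psi_1,\psi_2,\kappa_1,\kappa_2,\ldots$ are linearly independent on $M_{g,2}$ (\cite{Mi}, \cite{Lo}). Only graphs without nodes contribute to the restriction of $\Omega(q)_{g,2}(v,\mathsf u_p)$ to $M_{g,2}$. In this restriction, the coefficient of $\psi_1^k$ is $b_p^{-2g}$ times the coefficient of $z^k$ in $A_p(z)v$.

This has three consequences. First, the matrix $A=(A_p)$ has coefficients in $\overline K[[q]]$. Second, the matrix $A'$ of $\Omega'$ is congruent to $A$ modulo $q^d$, provided we choose the two orthonormal bases to agree modulo $q$. Third, at $q=0$ we have $A_p(z)\phi_{p'}=0$ for $p\neq p'$. We define $r$ by
$$A\equiv A'\,(1-q^dr)\mod q^{d+1}.$$
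The symplectic conditions on $A$ and $A'$ give $r(z)+r^\star(-z)=0$.

Now $\Delta$ is the derivative of the graph sum at $A|_{q=0}$ in the direction $-Ar$. It is a sum of terms in which exactly one factor is differentiated. An undifferentiated leg $\phi_p$ must lie on a vertex labeled $p$, and an undifferentiated node must join equal labels. Since the $p_i$ are not all equal, the differentiated factor is either a leg or a separating node. The legs give the first sum in \eqref{var}. Cutting the graphs at the differentiated node gives the second. \qed

\smallskip
Write $r(z)\phi_{p'}=\sum_pr_{pp'}(z)\phi_p$. For $p\neq p'$, we apply \eqref{var} in genus $0$ to one insertion $\phi_{p'}$ and $k+2$ insertions $\phi_p$. The node terms vanish, because by stability the component carrying $\phi_{p'}$ also carries a $\phi_p$. Only the first leg contributes, and it gives $-r_{pp'}(\psi_1)/\epsilon_p$. We integrate over $\M_{0,k+3}$ and compare with lemma \ref{wdvv}. The result is that $r_{pp'}=0$ if $c_{pp'}=0$, and otherwise
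\begin{equation}\label{r}
r_{pp'}(z)=-\frac{\epsilon_p\,c_{pp'}}{\omega_{pp'}-z}.
\end{equation}

\subsection{The poles of the difference.} We come to the main computation.

\begin{proposition}\label{difference}
(i) If all $c_{pp'}$ vanish, then $\Delta=0$.

(ii) Assume that $\Delta$ has a common denominator. If $c_{pp'}\neq0$, then $p$ and $p'$ are the endpoints of an edge of degree $d$.
\end{proposition}

{\bf Proof.} In case (i) the matrix $r$ is diagonal. By \eqref{var}, $\Delta$ vanishes when two different $\phi_p$ are inserted. The divisor and unit axioms then give, for $n\geq1$,
$$d\,\Delta(\phi_p,\ldots,\phi_p)=\pi_\star\Delta(\phi_p,\ldots,\phi_p,h)=h(p)\,\pi_\star\Delta(\phi_p,\ldots,\phi_p,1)=0.$$
The case $n=0$ follows from the divisor axiom.

For (ii), write $c=c_{pp'}$ and $\omega=\omega_{pp'}$. Since $\Delta$ has a common denominator, inserting a class $\gamma\in H$ many times in \eqref{insert} shows that the linear form $\omega$ divides $\gamma(p)-\gamma(p')$. For $\gamma=[p]$, this says that $\omega$ is proportional to the weight $\alpha$ of an edge $e$ through $p$. If $p'$ were not on $e$, the choice $\gamma=[e]$ would show that $\alpha$ divides $\nu$, which is false. Thus $e$ joins $p$ and $p'$. By \eqref{edge},
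$$\omega=\frac\alpha m,\qquad\text{where } m=\frac d{\deg e}\in\mathbb Q_{>0}.$$

It remains to show that $m=1$. We evaluate \eqref{var} on $(\phi_p,\phi_{p'})$ in genus $g\geq1$. In the node terms, the two markings must lie on different components, and both components then have positive genus. By \eqref{r}, the coefficient of $\phi_p\otimes\phi_{p'}$ in the tensor inserted at the node is
$$\frac{\epsilon_{p'}r_{pp'}(\psi')+\epsilon_pr_{p'p}(\psi'')}{\psi'+\psi''}=\frac{\epsilon_p\epsilon_{p'}\,c}{(\omega-\psi')(-\omega-\psi'')}.$$
Adding the two leg terms, we obtain
\begin{equation}\label{product}
\sum_{g\geq0}u^{2g}\langle\phi_p,\phi_{p'}\rangle_g^\Delta=c\,F_p(u)\,F_{p'}(u),
\end{equation}
where
$$F_p(u)=1+\sum_{g\geq1}u^{2g}\int_{\M_{g,2}}\frac{\ctop(\mathbb E^\vee\otimes T_pX)}{\omega-\psi_2}=1+\sum_{g\geq1}u^{2g}\int_{\M_{g,1}}\frac{\ctop(\mathbb E^\vee\otimes T_pX)}{\omega\,(\omega-\psi_1)},$$
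and $F_{p'}$ is defined in the same way with $p'$ and $-\omega$. The second equality is the string equation.

The numerator of the integrand is
$$\Big(\sum_{i=0}^g(-1)^{g-i}\lambda_{g-i}\,\alpha^i\Big)\prod_j\big(\nu_j^g-\lambda_1\nu_j^{g-1}+\ldots\big).$$
A term in which the product over $j$ supplies Hodge classes of total degree $s$ integrates to $\alpha^{s-2g}$ times a polynomial in the $\nu_j$. Hence $F_p(\alpha u)$ has coefficients in $R$, and only the terms with $s=0$ survive modulo $\alpha$:
$$F_p(\alpha u)\equiv1+\sum_{g\geq1}(-m^2\nu u^2)^g\sum_{i=0}^g(-m)^i\int_{\M_{g,1}}\psi_1^{2g-2+i}\lambda_{g-i}\mod\alpha.$$
Theorem 2 of \cite{FP} states that
$$1+\sum_{g\geq1}t^{2g}\sum_{i=0}^gk^i\int_{\M_{g,1}}\psi_1^{2g-2+i}\lambda_{g-i}=\Big(\frac{t/2}{\sin(t/2)}\Big)^{k+1}$$
in $\mathbb Q[k][[t]]$. We use it with $k=-m$. The same computation applies at $p'$, and $\nu'\equiv\nu$ modulo $\alpha$. Therefore
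$$F_p(\alpha u)\,F_{p'}(\alpha u)\equiv\Big(\frac{\sin(t/2)}{t/2}\Big)^{2m-2}\mod\alpha,\qquad t^2=-m^2\nu u^2.$$
If $m\neq1$, the right hand side is not a polynomial in $t$, since $\sin(t/2)$ is not an algebraic function. As $\nu$ is prime to $\alpha$, the coefficient of $u^{2g}$ in $F_p(u)F_{p'}(u)$ then has a pole of order $2g$ along $\alpha=0$ for infinitely many $g$. By \eqref{product}, $\Delta$ would have no common denominator. So $m=1$. \qed

\subsection{The existence of the weights.} We can now compare an arbitrary system with the localization sums.

\begin{proposition}\label{weights}
For every system $\Omega$, there are unique $\xi_e\in K$ with $\Omega=\GW^\xi$. They are homogeneous of degree $0$, and they are determined by the numbers listed in corollary \ref{finite}.
\end{proposition}

{\bf Proof.} Suppose the weights of the edges of degree less than $d$ have been chosen so that $\Omega$ and $\GW^\xi$ agree in degrees less than $d$. For $d=1$, this is the axiom of mapping to a point. The remaining weights enter $\GW^\xi_d$ only through the sum
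$$\sum_{\deg e=d}\xi_e\,\GW_e.$$
By \eqref{line}, there is a unique choice of these $\xi_e$ for which $\Delta=\Omega_d-\GW_d^\xi$ has $c_{pp'}=0$ whenever $p,p'$ are joined by an edge of degree $d$.

By lemma \ref{refined}, $\GW^\xi$ is a rational system, and $\GW^\xi_d$ has a common denominator. Since $\Omega_d$ is integral, $\Delta$ has a common denominator as well. Part (ii) of proposition \ref{difference} shows that all other $c_{pp'}$ vanish, and part (i) gives $\Delta=0$. This completes the induction.

Finally, let $e$ join $p$ and $p'$. The number $\langle[p],[p']\rangle_{[e]}$ of $\GW^\xi$ is $\xi_e$ times \eqref{line}, plus terms involving only the weights of edges of smaller degree. So these numbers determine the weights recursively. Both $\Omega$ and the $\GW_\m$ satisfy the grading axiom, so the same recursion shows that the weights have degree $0$. \qed

\section{The weights of a system.}

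Throughout this section, $\Omega=\GW^\xi$ is a system. We now use that $\Omega$ has no poles at all.

\subsection{The $J$-function.} The component of the virtual class indexed by $\m$ defines genus $0$ descendant invariants $\langle a,b\psi^k\rangle_\m$. We put
$$\langle a,b\psi^k\rangle_d=\sum_{\deg\m=d}\xi^\m\,\langle a,b\psi^k\rangle_\m.$$

\begin{lemma}\label{descendants}
For $a,b\in H$, we have $\langle a,b\psi^k\rangle_d\in R$.
\end{lemma}

{\bf Proof.} For $k=0$, this is the integrality of $\Omega$. The topological recursion relation and the divisor equation hold for each $\m$, by the argument of lemma \ref{refined}(i). Applying both to $\langle a,b\psi^{k+1},h\rangle_d$, we obtain the relation of \cite{LP}:
$$d\,\langle a,b\psi^{k+1}\rangle_d=\langle ha,b\psi^k\rangle_d-\langle a,hb\psi^k\rangle_d+\sum_{0<i<d}\sum_s i\,\langle a,\gamma_s\rangle_i\,\langle\gamma^s,b\psi^k\rangle_{d-i}.$$
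Here $\gamma_s$ and $\gamma^s$ are dual bases of $H$ over $R$. The lemma follows by induction on $k$. \qed

\smallskip
For each fixed point, we define
$$J_p(z)=\sum_{d\geq0}q^dJ_{p,d}(z)=1+\sum_{d\geq1}q^d\Big\langle1,\frac{[p]}{z-\psi}\Big\rangle_d.$$
We need three properties of these series. The first is a consequence of \eqref{edge} and lemma \ref{descendants}. For an edge with endpoints $p,p'$,
\begin{equation}\label{congruence}
J_{p,d}\equiv J_{p',d}\mod\alpha\qquad\text{in }R[[z^{-1}]].
\end{equation}

The other two come from Givental's analysis of the localization formula (\cite{G1}; see \cite{Mil} for GKM varieties). On a fixed locus where the second marking lies on a contracted component, $\psi$ is nilpotent. On the other fixed loci, this marking is the point over $p$ of a degree $m$ cover of an edge $e$, and $\psi=-\alpha_{p,e}/m$. Thus $J_{p,d}$ is a rational function of $z$, and for $M$ large
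\begin{equation}\label{poles}
J_{p,d}(z)\cdot z^M\prod_{e\ni p}\prod_{m=1}^d(\alpha_{p,e}+mz)\in R[z].
\end{equation}
Indeed, the left hand side lies in $K[z]$, and it lies in $R((z^{-1}))$ by lemma \ref{descendants}.

To compute a residue, we remove from the fixed map the cover which carries the second marking. This subtracts $me$ from the image cycle, and what remains contributes to $J_{p'}$. We obtain
\begin{equation}\label{recursion}
(\alpha+mz)\,J_p(z)\Big|_{z=-\alpha/m}=C_m\,\xi_e^m\,q^{m\deg e}\,J_{p'}(-\alpha/m).
\end{equation}
The coefficient is the usual edge factor (\cite{LS}), which does not depend on $\xi$:
\begin{equation}\label{factor}
C_m=\frac{(-1)^mm^{2m}}{(m!)^2\,\alpha^{2m-1}}\prod_{j=1}^{N-1}\frac{\prod_{i\leq0}(\nu_j-i\alpha/m)}{\prod_{i\leq mn_j}(\nu_j-i\alpha/m)}.
\end{equation}
Here $i$ runs over integers, and all but finitely many factors cancel.

\subsection{The weights are constant.} A pole of $\xi_e$ would produce poles of growing order in the multiple covers of $e$. The next lemma shows that nothing can cancel them.

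\begin{lemma}\label{constant}
Each $\xi_e$ is a complex number.
\end{lemma}

{\bf Proof.} Since $\xi_e$ has degree $0$, it suffices to show that $\xi_e\in R$. Let $v$ be the order of vanishing along an irreducible polynomial of $R$. We prove that $v(\xi_e)\geq0$.

First let this polynomial be $\alpha$. By lemma \ref{refined}(ii), $f\xi_e\GW_e=\theta\,\Omega_{[e]}$ is integral for some $f$ prime to $\alpha$. The number \eqref{line} has order $0$ along $\alpha$. Hence $v(\xi_e)\geq0$.

Now assume that $v(\alpha)=0$. Take $d=m\deg e$ in \eqref{poles} and set $z=-\alpha/m$. By \eqref{recursion}, the product of
$$\xi_e^m\cdot C_m\prod_{j=1}^{N-1}\prod_{i=1}^d(\nu_j-i\alpha/m)$$
with a power of $\alpha$ lies in $R$. For given $j$ and $m$, at most one of the linear forms $\nu_j-i\alpha/m$ has positive order, because the difference of two of them is a nonzero multiple of $\alpha$. So $C_m$ and the double product each have order at most $N-1$. We conclude that
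$$m\,v(\xi_e)\geq-2(N-1)\quad\text{for all }m\geq1,$$
and therefore $v(\xi_e)\geq0$. \qed

\subsection{Relations between the weights.} Fix a rational cocharacter $\sigma$ of $T$, viewed as a point of the Lie algebra $\mathfrak t$. The {\it multiplicity} of the step from $p$ to $p'$ along an edge $e$ is the number $\alpha_{p,e}(\sigma)$. We call the step {\it descending} if its multiplicity is a positive integer. A {\it sink} is a fixed point at which no descending step starts.

If all steps of a path $\Gamma$ have integer multiplicities, we let $\m(\Gamma)$ be the sum of its edges, counted with these multiplicities. If $\Gamma$ goes from $p$ to $p'$, then by \eqref{edge} a divisor class $D$ has degree $(D(p)-D(p'))(\sigma)$ on $\m(\Gamma)$. Thus the homology class of $\m(\Gamma)$ depends only on the endpoints.

\begin{lemma}\label{step}
There are series $y_p\in\CC[[q]]$ with the following properties. If $p$ is a sink, then $y_p\neq0$. For each step from $p$ to $p'$ along $e$ whose multiplicity is an integer $m\geq0$, we have
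\begin{equation}\label{y}
y_p=U_{p,e}\,\xi_e^m\,q^{m\deg e}\,y_{p'},
\end{equation}
where the constant $U_{p,e}$ is nonzero and does not depend on the system.
\end{lemma}

{\bf Proof.} Let $L_p$ be the product of the linear forms $\alpha_{p,e}+\alpha_{p,e}(\sigma)z$ over the descending steps starting at $p$. These are the only possible factors of the denominator in \eqref{poles} which vanish at the point $(\sigma,-1)$ of $\mathfrak t\times\CC$. So the coefficients of $L_pJ_p$ are regular at this point. We let $y_p$ be the value of $L_pJ_p$ there. At a sink, $L_p=1$ and $y_p=1+O(q)$.

If $m=0$, the point $(\sigma,-1)$ lies on the hyperplane $\alpha=0$. On this hyperplane $\nu_j=\nu'_j$, hence $L_p=L_{p'}$. By \eqref{congruence}, $y_p=y_{p'}$.

If $m>0$, the point lies on the hyperplane $z=-\alpha/m$, which we identify with $\mathfrak t$. On it, \eqref{recursion} reads
$$L_pJ_p=U\,\xi_e^m\,q^{m\deg e}\,L_{p'}J_{p'},\qquad U=C_m\,\frac{L_p/(\alpha+mz)}{L_{p'}}.$$
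We have to check that $U$ is regular and nonzero at $\sigma$. Powers of $\alpha$ are harmless, and we examine the other factors one $j$ at a time. Put $s=\nu_j(\sigma)$ and $s'=\nu'_j(\sigma)=s-mn_j$. If $s$ is not an integer, no factor with index $j$ vanishes at $\sigma$. If $s$ is an integer, the only linear form which vanishes is
$$\nu_j+sz=\nu'_j+s'z.$$
By \eqref{factor}, its exponent in $C_m$ is $\mathbf 1_{s\leq0}-\mathbf 1_{s'\leq0}$. Its exponent in $L_p/L_{p'}$ is $\mathbf 1_{s>0}-\mathbf 1_{s'>0}$. These add up to zero, and we take $U_{p,e}=U(\sigma)$. \qed

\begin{proposition}\label{paths}
(i) Let $\Gamma,\Gamma'$ be two paths from the same point to the same sink, whose multiplicities are nonnegative integers. Then $\xi^{\m(\Gamma)}=\xi^{\m(\Gamma')}$.

(ii) If no weight is zero, then $\xi^{\m(\Gamma)}=1$ for every closed path $\Gamma$ with integer multiplicities.
\end{proposition}

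{\bf Proof.} Multiply the equations \eqref{y} along the two paths, and let $U_\Gamma,U_{\Gamma'}$ be the products of the constants. The powers of $q$ agree, and the series at the sink is nonzero. So $U_\Gamma\,\xi^{\m(\Gamma)}=U_{\Gamma'}\,\xi^{\m(\Gamma')}$. The system $\GW$, whose weights are all $1$, shows that $U_\Gamma=U_{\Gamma'}$. This proves (i).

Along a descending step, the rational number $h(p)(\sigma)$ decreases. Hence descending steps lead from any fixed point to a sink. If no weight is zero, it follows that no $y_p$ is zero. We can then invert \eqref{y}, which extends it to steps of negative multiplicity. Going around $\Gamma$, we obtain $U_\Gamma\,\xi^{\m(\Gamma)}=1$. The system $\GW$ shows that $U_\Gamma=1$. \qed

\section{The reconstruction theorem.}

\subsection{GKM varieties.} Part (i) of theorem \ref{main} and corollary \ref{finite} follow from proposition \ref{weights} and lemma \ref{constant}. For part (ii), we must show that the homomorphism $\m\mapsto\xi^\m$, defined on the free abelian group generated by the edges, factors through $A_1(X)=H_2(X,\ZZ)$.

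By theorem 1 of \cite{FMSS}, $A_1(X)$ is the quotient of this free group by the divisors of rational $T$-eigenfunctions on irreducible invariant surfaces $S\subset X$. Such a surface has a dense orbit, since there are only finitely many smaller orbits. Its normalization is a complete toric surface for a quotient $\overline T$ of $T$. Up to a scalar, an eigenfunction is a character $\chi$ of $\overline T$.

Let $v_1,\ldots,v_s$ be the primitive generators of the rays of the fan, in cyclic order, and let $D_1,\ldots,D_s$ be the boundary curves. Each $D_i$ covers an edge $e_i$, with some degree $k_i\geq1$. These edges form a closed path $\Gamma$, and
$$\mathrm{div}(\chi)=\sum_ik_i\,\chi(v_i)\,e_i.$$
For a suitable orientation of the cocharacter lattice of $\overline T$, the weight of $D_i$ at $D_{i-1}\cap D_i$ is $\det(v_i,\cdot)$ for all $i$. The weight of $e_i$ at the image point is $k_i\det(v_i,\cdot)$. Write $\chi=\det(\cdot,\overline\sigma)$, and lift $\overline\sigma$ to a rational cocharacter $\sigma$ of $T$. The multiplicities of $\Gamma$ are then the integers $k_i\chi(v_i)$, so that $\mathrm{div}(\chi)=\m(\Gamma)$. Proposition \ref{paths}(ii) completes the proof of theorem \ref{main}. \qed

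\begin{remark}
The hypothesis of theorem \ref{main}(ii) can be checked on a single chain of edges. Let $\sigma$ be an integral cocharacter on which no tangent weight vanishes. There is then one sink, and one source from which every fixed point is reached by descending steps. Suppose the weights are nonzero along one descending path from the source to the sink. By \eqref{y}, the series at the source is nonzero. Applying \eqref{y} along all descending paths, we find that no weight is zero.
\end{remark}

\subsection{Flag varieties.} We now prove theorem \ref{flags}. The collections listed there are clearly systems. Conversely, let $\GW^\xi$ be a system on $G/P$.

Choose the positive roots so that the weights of $T_PX$ are negative, and let $W$ be the Weyl group. The fixed points are the cosets $wP$. For a root $\rho$, the points $wP$ and $s_\rho wP$ either coincide or are joined by an edge with weights $\pm\rho$, and all edges arise in this way. For each simple root $\alpha_i$ outside the Levi factor, the Schubert line $e_i$ joins $s_iP$ to $P$ and has weight $\alpha_i$ at $s_iP$. We put $x_i=\xi_{e_i}$, and write $x^\beta=\prod x_i^{d_i}$.

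If $\sigma$ is a dominant coweight, then $P$ is a sink for $\sigma$, and $wP$ is a sink for $w\sigma$. Let $\Gamma,\Gamma'$ be paths from one fixed point to $P$, with nonnegative multiplicities. Proposition \ref{paths}(i), applied to their translates, gives
\begin{equation}\label{translate}
\xi^{w\m(\Gamma)}=\xi^{w\m(\Gamma')}\quad\text{for all }w\in W.
\end{equation}

{\bf Claim.} We have $\xi_{we_i}=x_i$ for all $w\in W$.

Let $\sigma$ be the fundamental coweight dual to $\alpha_i$, and let $j\neq i$. Consider the paths
$$s_js_iP\to s_iP\to P\qquad\text{and}\qquad s_js_iP\to s_jP\to P,$$
omitting any step whose endpoints coincide. The steps with weight $\pm\alpha_j$ have multiplicity $0$. The other two steps run along $e_i$ and $s_je_i$, and have multiplicity $1$. By \eqref{translate}, $\xi_{we_i}=\xi_{ws_je_i}$. This also holds for $j=i$, since $s_ie_i=e_i$. The claim follows.

An arbitrary edge is a translate $we$ of an edge $e$ joining $s_\rho P$ to $P$, with $\rho$ a positive root. Choose a reduced word $s_\rho=s_{i_1}\cdots s_{i_k}$, with partial products $w_j=s_{i_1}\cdots s_{i_j}$. Let $\Gamma$ be the path
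$$w_kP\to w_{k-1}P\to\ldots\to P,$$
with the same omissions. Its steps run along the edges $w_{j-1}e_{i_j}$. Their initial weights are the roots $w_{j-1}\alpha_{i_j}$, which are positive because the word is reduced. So for every dominant coweight $\sigma$, we may compare $\Gamma$ with the single step along $e$. The class of $\m(\Gamma)$ is $\rho(\sigma)[e]$. The claim and \eqref{translate} give
$$(\xi_{we})^{\rho(\sigma)}=(x^{[e]})^{\rho(\sigma)}.$$
As $\sigma$ runs over the fundamental coweights, the exponents are the coefficients of $\rho$ in the basis of simple roots. They are nonnegative, with greatest common divisor $1$. Hence $\xi_{we}=x^{[e]}=x^{[we]}$, and $\GW^\xi_\beta=x^\beta\GW_\beta$. \qed

\subsection{An example.} Finally, we prove proposition \ref{example}. The adjoint variety $X$ of $G_2$ has dimension $5$ and the Hodge numbers of $\mathbb P^5$. Its ample generator $h$ satisfies $c_1(X)=3h$ and $\int_Xh^5=18$. Thus
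$$H=R[h]\Big/\prod_p(h-h(p)).$$
Specialize the equivariant parameters of $\mathbb P^5$ so that the hyperplane class $\mathsf H$ takes the six values $h(p)/2$ at the fixed points. Then $h\mapsto2\mathsf H$ identifies the two equivariant cohomology rings, and $\int_X=\frac9{16}\int_{\mathbb P^5}$. We define
$$\Omega_{g,n,2d}=\Big(\frac9{16}\Big)^{1-g}\GW^{\mathbb P^5}_{g,n,d},\qquad\Omega_{g,n,2d+1}=0.$$
The constant compensates for the change of pairing in the splitting axiom. The grading axiom holds because $3h$ corresponds to $6\mathsf H$. The unit and divisor axioms are inherited from $\mathbb P^5$, and so is mapping to a point in genus $0$. In genus $0$, even nonequivariantly, $\Omega$ vanishes in degree $1$ but not in degree $2$. It is therefore not a rescaling of the Gromov--Witten theory of $X$. This proves the first assertion.

Now set the equivariant parameters to zero. For $g\geq2$, the class $\ctop(\mathbb E^\vee\boxtimes TX)$ vanishes for both targets, since its degree $5g$ exceeds $\dim\M_g+5$. For $g=1$ it equals $c_5-\lambda_1c_4$, so only the Chern numbers $c_5$ and $c_1c_4$ matter. Both are determined by the Hodge numbers (\cite{LW}). Hence mapping to a point holds in all genera, and the second assertion follows. \qed

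\begin{remark}
Two questions are not settled here. For a general GKM variety, we have not determined which weights with some $\xi_e=0$ give systems. Also, the example above has no lines. It leaves open which flag varieties have their genus $0$ invariants determined by the nonequivariant WDVV equations together with all the invariants of lines.
\end{remark}

\end{document}
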